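\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bsh}{{\boldsymbol h}}
\newcommand{\om}{\omega}
\newcommand{\lra}{\leftrightarrow}

\begin{document}

\title[A short proof of the decay of transverse correlations]
{A short proof of the decay of transverse correlations in quantum
Heisenberg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"ornberg and Ueltschi proved exponential decay of transverse
correlations for a family of quantum spin systems in a nonnegative,
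possibly random, magnetic field. We give a short and self-contained
proof. It rests on one linear inequality for random loops, obtained by
deleting the bridge across which a loop first leaves a ball. The
constants are explicit, and they are independent of the temperature
also when the field is random.
\end{abstract}

\maketitle

\section{Setting and results}

The loop representations of T\'oth~\cite{Toth} and of Aizenman and
Nachtergaele~\cite{AN}, unified by Ueltschi~\cite{Uel}, express
correlations of quantum spins through the geometry of random loops.
Bj\"ornberg and Ueltschi~\cite{BU} used them to show that a magnetic
field makes the transverse correlations decay exponentially. Their
proof cuts the time axis into blocks, applies a stochastic domination
theorem for point processes~\cite{GK}, passes to a sublattice to gain
independence, and ends with an adaptation of a large deviation estimate
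from first-passage percolation~\cite{Kes}. We replace these steps by a
one-step recursion, Lemma~\ref{lem:step}. The only fact about point
processes that it needs is the formula for adding a single point to a
finite Poisson process.

Several ingredients have appeared before. The representation in
Section~\ref{sec:loops} and the estimate in Corollary~\ref{cor:arcs}
are those of~\cite{BU}, up to normalisation, and so is the idea of
counting the sites with a strong field along a path. Following a loop
at unit speed gives the cyclic random walk~\cite{Toth,Ang}. Adamczak,
Kotowski and Mi\l o\'s~\cite{AKM} analyse this walk under loop-weighted
measures, using that one bridge changes the weight by a bounded factor.
That a new record of the walk requires a new bridge is used, for
instance, by Elboim and Sly~\cite{ES}. For classical $O(N)$ models, Lees
and Taggi~\cite{LT} prove transverse decay by sampling a path step by
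step and showing that the field is likely to terminate it. What we add
is the recursion, which needs no conditioning on an explored region.

Let $L$ be even, let $\Lambda=\{-L/2,\dots,L/2\}^d$, and let $\cE$ be
the set of nearest-neighbour edges of $\Lambda$. We write $\|x\|$ for
the $\ell^1$ norm. Fix $S\in\{\frac12,1,\frac32,\dots\}$ and put
$\theta=2S+1$. Each site $y$ carries a copy of $\mathbb C^\theta$ with
spin operators $S_y^1,S_y^2,S_y^3$ and the standard eigenbasis of
$S_y^3$. On an edge, define operators $T$ and $Q$ in this basis by
\begin{equation}\label{eq:TQ}
\langle i,j|T|k,l\rangle=\delta_{il}\,\delta_{jk},
\qquad
\langle i,j|Q|k,l\rangle=\delta_{ij}\,\delta_{kl}.
\end{equation}
Given $u\in[0,1]$ and fields $\bsh=(h_y)\in[0,\infty)^\Lambda$, the
Hamiltonian and its Gibbs state at inverse temperature $\beta>0$ are
\begin{equation}\label{eq:H}
H=-\sum_{yz\in\cE}\bigl(uT_{yz}+(1-u)Q_{yz}-1\bigr)
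-\sum_{y\in\Lambda}h_yS_y^3,
\qquad
\langle M\rangle_{\Lambda,\bsh}
=\frac{\Tr M\e^{-\beta H}}{\Tr\e^{-\beta H}}.
\end{equation}
For $S=\frac12$ an edge contributes
$-2(S_y^1S_z^1+(2u-1)S_y^2S_z^2+S_y^3S_z^3-\frac14)$. Thus $u=1$ is the
Heisenberg ferromagnet, $u=\frac12$ is the XY model, and $u=0$ is the
antiferromagnet after a rotation of one sublattice.

Both results are stated in terms of a level $\alpha>0$ and the number
\[
q=\frac{2d\theta^2}{2d\theta^2+\alpha}<1.
\]

\begin{theorem}\label{thm:uniform}
Suppose that $h_y\ge\alpha$ at every site. Then, for all $L$, $\beta$,
$u$ and $x\in\Lambda$,
\[
0<\langle S_0^1S_x^1\rangle_{\Lambda,\bsh}\le 2S^2\,q^{\|x\|}.
\]
\end{theorem}

This is \cite[Theorem~1.1]{BU}, with $C=3S^2$ and $c=\log(1/q)$. As
explained there, some statements of this kind can also be reached by
combining the Lee--Yang theorem with a cluster expansion and a
subharmonicity argument; see \cite{PL,FR} for that method. Rayudu and
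Takahashi~\cite{RT} recently used Lee--Yang zero-freeness to obtain a
spectral gap for spin-$\frac12$ systems in a uniform field. None of these
tools is needed here.

In the second theorem the $h_y$ are i.i.d.\ random variables in
$[0,\infty)$, with law $\bP$ and expectation $\bE$. They may vanish with
positive probability.

\begin{theorem}\label{thm:random}
Suppose that $\bP(h_0<\alpha)\le(8d)^{-2}$. Then, for all $L$, $\beta$,
$u$ and $x\in\Lambda$,
\[
0<\bE\,\langle S_0^1S_x^1\rangle_{\Lambda,\bsh}
\le 2S^2\bigl(q^{\|x\|/2}+2^{-\|x\|}\bigr).
\]
\end{theorem}

This contains \cite[Theorem~1.2]{BU}, in which both the admissible
probability of a weak field and the constants depend on $\beta$. Here
neither does. By bounded convergence the upper bound therefore persists
in the limit $\beta\to\infty$, the ground state case that was left open
in~\cite{BU}.

Section~\ref{sec:loops} derives the loop representation.
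Section~\ref{sec:proofs} proves the recursion and both theorems, and
closes with a remark on Schwinger functions.

\section{Random loops}\label{sec:loops}

View $[0,\beta)$ as a circle, and call its points \emph{heights}. A
\emph{bridge} $b$ consists of an edge $yz\in\cE$, a height $t$, and a
type, either \emph{cross} or \emph{bar}. Its endpoints are $(y,t)$ and
$(z,t)$. Let $\mu$ be the measure on bridges that is Lebesgue measure
over each edge, with weight $u$ for crosses and $1-u$ for bars. Let
$\rho$ be the law of the Poisson process $\om$ with intensity $\mu$.
Almost surely $\om$ is finite and its heights are distinct and nonzero;
we only consider such configurations.

The endpoints of the bridges cut $\Lambda\times[0,\beta)$ into vertical
segments. At a bridge over $yz$ at height $t$ we join the four ends in
two pairs:
\begin{itemize}
\item a cross joins $(y,t-)$ to $(z,t+)$, and $(y,t+)$ to $(z,t-)$;
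\item a bar joins $(y,t-)$ to $(z,t-)$, and $(y,t+)$ to $(z,t+)$.
\end{itemize}
The result is a set $\cL(\om)$ of disjoint closed curves, the
\emph{loops}. For a loop or an arc $\gamma$, let $\ell_y(\gamma)$ be its
vertical length at the site $y$, and put
$h(\gamma)=\sum_yh_y\ell_y(\gamma)$. Define the weights
\begin{equation}\label{eq:w}
w(\gamma)=\sum_{k=0}^{2S}\e^{-kh(\gamma)}\in[1,\theta],
\qquad
W(\om)=\prod_{\gamma\in\cL(\om)}w(\gamma).
\end{equation}
Let $\PP$ be the probability measure proportional to
$W(\om)\rho(\dd\om)$, and let $\EE$ be its expectation.

For $x\ne0$, let $0\lra x$ be the event that $(0,0)$ and $(x,0)$ lie on
a common loop $\gamma_0$. These two points then cut $\gamma_0$ into an
arc $\gamma^+$ that leaves $(0,0)$ upwards and an arc $\gamma^-$ that
leaves it downwards.

We label the basis vectors by \emph{colours} $k=0,\dots,2S$, so that
$S^3|k\rangle=(S-k)|k\rangle$. The nonzero matrix elements of $S^1$ are
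\[
m_k=\langle k|S^1|k+1\rangle=\langle k+1|S^1|k\rangle
=\tfrac12\sqrt{(k+1)(2S-k)}\in(0,S],
\qquad 0\le k<2S.
\]

\begin{theorem}\label{thm:repr}
For $x\ne0$,
\[
\langle S_0^1S_x^1\rangle_{\Lambda,\bsh}
=\EE\biggl[1_{0\lra x}\,
\bigl(\e^{-h(\gamma^+)}+\e^{-h(\gamma^-)}\bigr)\,
\frac{\sum_{k=0}^{2S-1}m_k^2\,\e^{-kh(\gamma_0)}}{w(\gamma_0)}\biggr].
\]
\end{theorem}

We first record the consequence that we use.

\begin{corollary}\label{cor:arcs}
For $x\ne0$,
\[
0<\langle S_0^1S_x^1\rangle_{\Lambda,\bsh}
\le S^2\,\EE\Bigl[1_{0\lra x}
\bigl(\e^{-h(\gamma^+)}+\e^{-h(\gamma^-)}\bigr)\Bigr].
\]
\end{corollary}

\begin{proof}
The fraction in Theorem~\ref{thm:repr} lies in $(0,S^2]$, so it remains
to check that $\PP(0\lra x)>0$. Take a self-avoiding path from $0$ to
$x$. With positive probability, $\om$ has exactly one bridge over each
edge of the path and no other bridges. Add these bridges in order along
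the path. Each of them, whether cross or bar, splices the whole circle
over the next site into the loop built so far. Hence $0\lra x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repr}]
Put $V=\sum_yh_y(S-S_y^3)$ and $H'=H+S\sum_yh_y$. Then $H'$ has the same
Gibbs state as $H$, and
$H'=|\cE|+V-\sum_{yz}(uT_{yz}+(1-u)Q_{yz})$. The Dyson series in the
last sum reads
\[
\e^{-\beta H'}=\int\rho(\dd\om)\;
\e^{-(\beta-t_N)V}R_N\,\e^{-(t_N-t_{N-1})V}\cdots R_1\,\e^{-t_1V},
\]
where $t_1<\dots<t_N$ are the heights of the bridges of $\om$, and $R_i$
is $T$ or $Q$ on the edge of the $i$th bridge, according as this is a
cross or a bar.

Expand the trace of the integrand in the product basis. By
\eqref{eq:TQ}, the nonzero terms correspond to colourings of the vertical
segments in which joined ends agree, that is, to colourings of the
loops. A loop $\gamma$ of colour $k$ contributes $\e^{-kh(\gamma)}$.
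Summing over colours gives
$\Tr\e^{-\beta H'}=\int\rho(\dd\om)\,W(\om)$.

In $\Tr S_0^1S_x^1\e^{-\beta H'}$ the loops are also cut at $(0,0)$ and
$(x,0)$. Each cut contributes the matrix element of $S^1$ between the
colours on its two sides. A loop with just one cut has the same colour
on both sides and gives zero. So only configurations with $0\lra x$
contribute, and $(\gamma^+,\gamma^-)$ must have colours $(k+1,k)$ or
$(k,k+1)$ for some $0\le k<2S$. The factor $w(\gamma_0)$ in $W(\om)$ is
therefore replaced by
\[
\sum_{k=0}^{2S-1}m_k^2\,\e^{-kh(\gamma_0)}
\bigl(\e^{-h(\gamma^+)}+\e^{-h(\gamma^-)}\bigr).
\]
Dividing the two traces gives the formula.
\end{proof}

We must now show that an arc is unlikely to travel far while keeping
$h(\gamma^\pm)$ small. Its progress towards $x$ is made across bridges
that it has not met before. Deleting such a bridge does not alter the
part of the arc already travelled, and this is what we exploit.

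\section{Proofs}\label{sec:proofs}

We write $\om+b$ and $\om-b$ for $\om$ with the bridge $b$ added or
deleted.

\begin{lemma}\label{lem:insert}
For every measurable $G\ge0$,
\[
\EE\sum_{b\in\om}G(\om-b,b)\le\theta^2\,\EE\int\mu(\dd b)\,G(\om,b).
\]
\end{lemma}

\begin{proof}
At most two loops of $\om+b$ pass through $b$, and all its other loops
are loops of $\om$. Since every loop has weight in $[1,\theta]$, we have
$W(\om+b)\le\theta^2W(\om)$. Next, for measurable $f\ge0$,
\[
\int\rho(\dd\om)\sum_{b\in\om}f(\om-b,b)
=\int\rho(\dd\om)\int\mu(\dd b)\,f(\om,b).
\]
This is Mecke's formula \cite[Theorem~4.1]{LP}; here it follows at once
by writing $\rho=\e^{-\beta|\cE|}\sum_N\mu^{\otimes N}/N!$ and using
$N/N!=1/(N-1)!$. Apply it to $f(\om,b)=W(\om+b)\,G(\om,b)$.
\end{proof}

Fix arbitrary fields $\bsh\in[0,\infty)^\Lambda$, and call a site $y$
\emph{good} if $h_y\ge\alpha$. Define
\[
D(x)=\min\#\{i<m:\ y_i\text{ is good}\},
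\]
the minimum being over all nearest-neighbour paths
$0=y_0,\dots,y_m=x$ in $\Lambda$. Then $D(0)=0$ and
\begin{equation}\label{eq:D}
D(z)\le D(y)+1_{\{y\text{ is good}\}}\qquad\text{whenever }yz\in\cE.
\end{equation}
In the setting of Theorem~\ref{thm:uniform} all sites are good and
$D(x)=\|x\|$.

Fix a starting direction, up or down, and walk once around the loop
through $(0,0)$, at unit vertical speed and crossing bridges instantly.
Let $\ell$ be the duration of the walk. For $0\le s<\ell$, let $X_s$ be
the site occupied at time $s$, taken right-continuous. Put
\[
A_s=\int_0^sh_{X_r}\,\dd r,
\qquad
\tau_n=\inf\{s\in[0,\ell):D(X_s)\ge n\},
\qquad
F_n=1_{\{\tau_n<\infty\}}\,\e^{-A_{\tau_n}},
\]
where $\inf\emptyset=\infty$, in which case $F_n=0$. Note that $F_0=1$.

\begin{lemma}\label{lem:step}
For every $n\ge0$,
\begin{equation}\label{eq:step}
\alpha\,\EE F_{n+1}\le 2d\theta^2\,\bigl(\EE F_n-\EE F_{n+1}\bigr).
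\end{equation}
Consequently $\EE F_n\le q^n$.
\end{lemma}

\begin{proof}
Let $I(\om)$ be the set of times $s<\ell$ such that
$\tau_n\le s<\tau_{n+1}$ and $X_s$ is good. Define
\[
G(\om,b)=\sum_{s\in I(\om)}\e^{-A_s}\,
1_{\{\text{at time $s$ the walk of $\om$ is at an endpoint of }b\}}.
\]
We claim that
\begin{equation}\label{eq:two}
F_{n+1}(\om)\le\sum_{b\in\om}G(\om-b,b)
\qquad\text{and}\qquad
\int\mu(\dd b)\,G(\om,b)\le\frac{2d}{\alpha}\,(F_n-F_{n+1})(\om).
\end{equation}
Lemma~\ref{lem:insert} then gives \eqref{eq:step}, which is the same as
$\EE F_{n+1}\le q\,\EE F_n$.

For the first inequality we may assume that $s=\tau_{n+1}(\om)$ is
finite. At time $s$ the walk crosses a bridge $b$, from a site $y$ with
$D(y)\le n$ to a site $z$ with $D(z)\ge n+1$. By \eqref{eq:D}, $y$ is
good and $D(y)=n$. The walk has not visited $z$ before, so it has not
met $b$ before. The walks of $\om-b$ and $\om$ therefore agree on
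$[0,s)$. At time $s$ the walk of $\om-b$ reaches the endpoint of $b$ at
$y$ and goes straight on. It is then at a good site with $D=n$, and it
has visited no site with $D>n$. Hence $s\in I(\om-b)$, and
$G(\om-b,b)\ge\e^{-A_s}=F_{n+1}(\om)$.

For the second inequality we may assume that $\tau_n<\infty$, since
otherwise both sides vanish. The walk has unit vertical speed and each
site belongs to at most $2d$ edges, so
\[
\int\mu(\dd b)\,G(\om,b)\le2d\int_{I(\om)}\e^{-A_s}\,\dd s.
\]
On $I(\om)$ we have $h_{X_s}\ge\alpha$. With
$\tau=\min(\tau_{n+1},\ell)$ it follows that
\[
\alpha\int_{I(\om)}\e^{-A_s}\,\dd s
\le\int_{\tau_n}^{\tau}h_{X_s}\,\e^{-A_s}\,\dd s
=\e^{-A_{\tau_n}}-\e^{-A_\tau}
\le F_n-F_{n+1}.
\]
This proves \eqref{eq:two}.
\end{proof}

Let $x\neq0$ and suppose that $0\lra x$. The walk started upwards first
traverses $\gamma^+$. This arc ends at the site $x$, so the time
$\tau_{D(x)}$ occurs no later than its end, and
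$\e^{-h(\gamma^+)}\le F_{D(x)}$. The same holds for $\gamma^-$ and the
walk started downwards. Corollary~\ref{cor:arcs} and
Lemma~\ref{lem:step} now give, for \emph{all} nonnegative fields,
\begin{equation}\label{eq:main}
0<\langle S_0^1S_x^1\rangle_{\Lambda,\bsh}\le2S^2\,q^{D(x)}.
\end{equation}
This also holds for $x=0$, because $(S_0^1)^2$ is positive semidefinite
with norm $S^2$, and $\e^{-\beta H}$ is positive definite.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
This is \eqref{eq:main} with $D(x)=\|x\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $n=\|x\|$; by \eqref{eq:main} we may assume that $n\ge1$. The minimum
defining $D(x)$ is attained by a self-avoiding path, which has at least
$n$ steps. If $D(x)\le n/2$, then at least $n/2$ of its first $n$ sites
are not good. There are at most $(2d)^n$ choices for these $n$ distinct
sites, and at most $2^n$ choices for the subset that is not good. By
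independence,
\[
\bP\bigl(D(x)\le n/2\bigr)\le(2d)^n\,2^n\,\bP(h_0<\alpha)^{n/2}\le2^{-n}.
\]
Hence $\bE\,q^{D(x)}\le q^{n/2}+2^{-n}$, and we conclude by averaging
\eqref{eq:main}.
\end{proof}

\subsection*{Remark}
The Schwinger functions
\[
\Gamma(x,t)
=\frac{\Tr S_0^1\,\e^{-(\beta-t)H}S_x^1\,\e^{-tH}}{\Tr\e^{-\beta H}},
\qquad 0\le t\le\beta,
\]
are treated by moving the second cut from $(x,0)$ to $(x,t)$. Nothing
else changes, so the upper bounds of both theorems hold for
$\Gamma(x,t)$. Moreover, each of the two arcs now has vertical length at
least $\min(t,\beta-t)$. If $h_y\ge\alpha$ everywhere, this gives
$\Gamma(x,t)\le2S^2\e^{-\alpha\min(t,\beta-t)}$, and the geometric mean
of the two bounds is
\[
\Gamma(x,t)\le2S^2\,q^{\|x\|/2}\,\e^{-\alpha\min(t,\beta-t)/2}.
\]
The minimum cannot be replaced by $t$ uniformly in $\beta$, since
$\Gamma(x,\beta)=\Gamma(x,0)$.

Finally, the only property of the box that we used is the bound on its
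degrees. All the results hold on any finite connected graph, with $2d$
replaced by the maximal degree and $\|x\|$ by the graph distance from
$0$ to $x$.

\end{document}
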